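\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lc}{lc}

\title{\bf Explicit generators and one point Riemann-Roch bases\\
for an optimal quadratic tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Writing down a one point algebraic geometric code requires a basis of a
Riemann-Roch space. Noseda, Oliveira and Quoos found an algorithm that produces
such bases on the optimal tower $x_{j+1}^2=(x_j^2+1)/(2x_j)$. We give a short
proof of their theorem. The ring of functions regular outside the point has
generators given by a closed formula, and the bases are obtained from them by
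cancelling leading terms.
\end{abstract}

\noindent
MSC2020 Subject Classification: 14H05, 14H55, 14G50, 94B27.

\section{Introduction}

A generator matrix of an algebraic geometric code is obtained by evaluating a
basis of a Riemann-Roch space at rational places. Long codes with good
parameters come from optimal towers of function fields, those in which the ratio
of the number of rational places to the genus tends to the Drinfeld-Vl\u{a}du\c{t}
bound. This leads to the problem of finding bases at every level of such a
tower; see for example \cite{NOQ}, \cite{PST} and \cite{Shum}.

Our terminology is that of \cite{Sti}. Let $p$ be an odd prime and let
$K=\F_{p^2}$. We study the tower
$$T_0=K(x_0),\qquad T_{j+1}=T_j(x_{j+1}),\qquad
x_{j+1}^2=\frac{x_j^2+1}{2x_j},$$
whose optimality was established in \cite{GSR}. The function $x_0$ has a single
pole $P_\infty^j$ in $T_j$, and the spaces $L(sP_\infty^j)$ exhaust the ring
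$$R_j=\{z\in T_j \mid z \text{ has no pole other than } P_\infty^j\}.$$
The main theorem of Noseda, Oliveira and Quoos \cite[Theorem 3.1]{NOQ}
constructs $2^j$ functions whose products with powers of $x_0$ give bases of all
these spaces at once. We reprove it in full as Theorem \ref{ThMain}. The proof
rests on the following formula, which to our knowledge is new: $R_j$ is
generated as an $R_{j-1}$-module by
\begin{equation}\label{EqGen}
1,\qquad y_j=x_0x_1\cdots x_j,\qquad
u_{j,r}=\frac{y_j\,(x_0^2-1)^{\,2^r-2^{2r+2-j}}}{1+x_r}
\quad\Big(r\in\Z,\ \ \frac j2-1\leq r\leq j-2\Big).
\end{equation}
Given these generators, it only remains to cancel leading terms, as in Euclid's
algorithm. The Weierstrass semigroup $H(P_\infty^j)$ is read off from the result
(Corollary \ref{CorSemigroup}).

The proof in \cite{NOQ} uses a theorem of Maharaj \cite{Mah} to split
Riemann-Roch spaces level by level down to $T_0$. The divisors met on the way
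need not be Galois invariant. They are therefore modified, and on the way back up
the modifications are undone one order of vanishing at a time, with the help of
power series expansions and the Riemann-Roch theorem. Formula (\ref{EqGen})
makes this descent and ascent unnecessary. We keep from \cite{Mah} and
\cite{NOQ} the idea of splitting a function into its even and odd parts.

Bases can also be found by general methods, which first compute the integral
closure of $K[x_0]$. Such are the algorithm of Hess \cite{Hess} and the $q$-th
power algorithm of Leonard and Pellikaan \cite{LP}, streamlined in \cite{HM} and
\cite{SS}. There the closure is reached through a chain of modules, each
computed from the one before, and one has to show that the chain is computable
and stops at the right module. Here that stage is replaced by a formula. The
cancellation stage is the classical reduction of polynomial lattices
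\cite{Len}, \cite{MS}, used for Riemann-Roch spaces in \cite{Hess}; we include
its proof. The closest result to (\ref{EqGen}) that we know is due to Eum, Koo
and Shin \cite{EKS}. Also by means of even and odd parts, they find generators
for the ring of functions on the complex modular curve $X_0(2^n)$ with poles
allowed at \emph{all} cusps, where one unit per level suffices. Generation by
eta-quotients with a pole at only one cusp is studied in \cite{RW}.

Section \ref{SecPrel} computes the few valuations that we need, and Section
\ref{SecMain} contains the algorithm and the proof of the formula.

\section{Preliminaries}\label{SecPrel}

Call a place of $T_j$ \emph{finite} if it is not a pole of $x_0$. The valuation
$v$ of a place of $T_j$ will always be scaled so that $v(T_0^*)=\Z$. Apart from
the basic properties of places, we use two textbook facts.
\begin{itemize}
\item[(F1)] The localizations at maximal ideals of the ring of functions regular
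at all finite places are the valuation rings of those places
\cite[Section 3.2]{Sti}.
\item[(F2)] Let $F(x)/F$ be a quadratic extension of function fields of odd
characteristic, with $x^2\in F$. A place of $F$ ramifies exactly when $x^2$ has
odd order there \cite[Proposition 3.7.3]{Sti}. Equivalently,
$v(F(x)^*)=v(F^*)+\Z\,v(x)$.
\end{itemize}

Writing the equation of the tower as $2x_{k+1}^2=x_k+x_k^{-1}$, we see that at
every place
\begin{equation}\label{EqRule}
v(x_{k+1})\geq 0\ \text{ if } v(x_k)=0,\qquad
v(x_{k+1})=-\tfrac12\,|v(x_k)|\ \text{ if } v(x_k)\neq 0.
\end{equation}
The same equation gives $2x_k(x_{k+1}^2\pm1)=(x_k\pm1)^2$. Since
$x_{k+1}^2+1=2x_{k+1}x_{k+2}^2$, we obtain
\begin{align}
(x_k-1)^2&=2x_k(x_{k+1}^2-1),\label{EqMinus}\\
(x_k+1)^2&=4x_kx_{k+1}x_{k+2}^2.\label{EqPlus}
\end{align}

\begin{lemma}\label{LemInfinity}
We have $[T_j:T_0]=2^j$. The function $x_0$ has only one pole $P_\infty^j$ in
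$T_j$, and $x_k$ has pole order $2^{j-k}$ there, for $0\leq k\leq j$.
\end{lemma}

\begin{proof}
At a pole of $x_0$ we have $v(x_k)=-2^{-k}$ by (\ref{EqRule}). The ramification
index over $T_0$ is therefore at least $2^j$, while $[T_j:T_0]\leq 2^j$. So both
equal $2^j$, and the assertions follow.
\end{proof}

Let $\rho(z)\in\Z$ be the pole order of $z\in T_j^*$ at $P_\infty^j$, and put
$\rho(0)=-\infty$. Then $L(sP_\infty^j)=\{z\in R_j\mid \rho(z)\leq s\}$. A
function without poles is constant, so $\rho(z)\geq0$ for nonzero $z\in R_j$.

\begin{remark}\label{RemLead}
Pole orders can be read off by inspection. For $0\leq m<2^j$ write
$m=\sum_{k=1}^j e_k2^{j-k}$ with $e_k\in\{0,1\}$, and put
$X_m=x_1^{e_1}\cdots x_j^{e_j}$, so that $\rho(X_m)=m$. We store $z\in T_j$ in
its unique form
$$z=\sum_{m} f_m(x_0)X_m,\qquad f_m\in K(x_0).$$
In this form, products are computed with the equations of the tower, and inverses
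by multiplying by conjugates. The nonzero terms have the distinct pole orders
$2^j\deg f_m+m$, where $\deg$ is the degree of the numerator minus that of the
denominator. For $z\neq0$ the largest of these numbers is $\rho(z)$. Let
$\lc(z)\in K^*$ be the leading coefficient of the corresponding $f_m$, that is,
the quotient of those of its numerator and denominator. Multiplication by $x_0$
adds $2^j$ to $\rho$ and preserves $\lc$. If two functions have the same $\rho$
and the same $\lc$, their difference has smaller $\rho$.
\end{remark}

We turn to the finite places. The values in the next lemma could be extracted
from the ramification analysis in \cite[Section 2]{NOQ}, but we compute them
directly.

\begin{lemma}\label{LemFinite}
Let $j\geq1$, let $P$ be a finite place of $T_j$, and put
$\mu=v(x_0x_1\cdots x_j)$.
\begin{itemize}
\item[(a)] We have $v(T_{j-1}^*)\subseteq\Z+2\mu\Z$.
\item[(b)] If $1+x_r$ vanishes at $P$, where $0\leq r\leq j-2$, then
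$$v(x_0^2-1)=1,\qquad v(1+x_r)=2^r,\qquad \mu=2^{2r+2-j}.$$
\item[(c)] If there is no such $r$, then $\mu=0$ or $\mu=2^{-j}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x_0,\dots,x_j$ are all units at $P$, then $\mu=0$, item (a) follows from
(F2), and case (b) is excluded by (\ref{EqPlus}). Otherwise let $x_n$ be the
first nonunit. Since $P$ is finite, (\ref{EqRule}) shows that
$\lambda=v(x_n)$ is positive and that the values $v(x_0),\dots,v(x_j)$ are
$$0,\ \dots,\ 0,\ \lambda,\ -\lambda/2,\ -\lambda/4,\ \dots$$
Their sum is $\mu=2^{n-j}\lambda$.

(a) For $k<j$ the value $v(x_k)$ is $0$ or $\pm2^{j-k}\mu$, so it lies in
$2\mu\Z$. Apply (F2) at each level.

(b) As $x_r$ is a unit, so are $x_0,\dots,x_r$. If $k<r$ and $x_{k+1}^2-1$
vanishes at $P$, then (\ref{EqMinus}) gives $x_k(P)=1$ and
$$v(x_{k+1}^2-1)=2v(x_k-1)=2v(x_k^2-1).$$
Applying this for $k=r-1,\dots,0$ we get
$v(1+x_r)=v(x_r^2-1)=2^rv(x_0^2-1)$. Here $v(x_0^2-1)=1$, because the zeros of
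$x_0^2-1$ in $T_0$ are simple. Next, $x_{r+1}(P)^2=-1$, so $x_{r+1}$ is a unit and
(\ref{EqPlus}) gives $v(x_{r+2})=2^r$. Thus $n=r+2$ and $\lambda=2^r$, whence
$\mu=2^{2r+2-j}$.

(c) If $n\geq2$, then $1+x_{n-2}$ would vanish at $P$ by (\ref{EqPlus}). So
either $n=0$ and $\lambda=1$, or $n=1$ and $2\lambda=v(x_0^2+1)=1$. In both cases
$\mu=2^{-j}$.
\end{proof}

\section{Hermitian bases of the spaces $L(sP_\infty^j)$}\label{SecMain}

A basis of $L(sP_\infty^j)$ is called \emph{Hermitian} when no two of its members
have the same pole order at $P_\infty^j$. The following is
\cite[Theorem 3.1]{NOQ}.

\begin{theorem}\label{ThMain}
There is an algorithm which, given $j\geq0$, produces integers $c_m^{(j)}$ and
functions $w_m^{(j)}\in T_j$, for $0\leq m<2^j$, with the following property. For
every $s\in\Z$, the functions
$$x_0^l\,w_m^{(j)},\qquad 0\leq m<2^j,\qquad
0\leq l\leq\Big\lfloor\frac{s-m}{2^j}\Big\rfloor-c_m^{(j)},$$
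form a Hermitian basis of $L(sP_\infty^j)$. (An empty range of $l$ contributes
nothing.)
\end{theorem}

\begin{proof}
For $j=0$ take $c_0^{(0)}=0$ and $w_0^{(0)}=1$. Let $j\geq1$. By induction the
functions $w_m^{(j-1)}$ generate $R_{j-1}$ as a $K[x_0]$-module. Let $G$ be the
list of their products with the functions (\ref{EqGen}). By Theorem \ref{ThGen}
below, $G$ generates $R_j$ as a $K[x_0]$-module. Repeat the following step for
as long as possible.
\begin{quote}
Find two different entries $f,g$ of $G$ such that $\rho(f)=\rho(g)+2^jl$ with an
integer $l\geq0$. Replace $f$ by
$$f-\frac{\lc(f)}{\lc(g)}\,x_0^l\,g,$$
and delete this entry if it is zero.
\end{quote}
The step does not change the module generated by $G$. By Remark \ref{RemLead} it
is effective and lowers the nonnegative integer $\sum_{f\in G}(\rho(f)+1)$. Hence
the process stops, and the pole orders of the entries are then distinct modulo
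$2^j$.

The final list spans $T_j$ over $T_0$, since the finite poles of any function can
be removed by multiplying it by a nonzero polynomial in $x_0$. So it has at least
$2^j$ entries, and every residue $m$ modulo $2^j$ occurs exactly once. Call the
corresponding entry $w_m^{(j)}$, and define $c_m^{(j)}$ by
$\rho(w_m^{(j)})=2^jc_m^{(j)}+m$.

The functions $x_0^lw_m^{(j)}$ with $l\geq0$ span $R_j$ over $K$, and their pole
orders $2^j(l+c_m^{(j)})+m$ are distinct. They are therefore linearly
independent, and the pole order of a linear combination is the largest pole order
of a function appearing in it. Thus those with $2^j(l+c_m^{(j)})+m\leq s$ form a
Hermitian basis of $L(sP_\infty^j)$. This inequality is the stated bound on $l$.
\end{proof}

We also recover \cite[Theorem 3.2 and Corollary 3.3]{NOQ}.

\begin{corollary}\label{CorSemigroup}
The pole divisor of $w_m^{(j)}$ is $(2^jc_m^{(j)}+m)P_\infty^j$. An integer
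$2^jq+m$ with $0\leq m<2^j$ lies in $H(P_\infty^j)$ if and only if
$q\geq c_m^{(j)}$. In particular, $2^j$ and the numbers $2^jc_m^{(j)}+m$ with
$0<m<2^j$ generate $H(P_\infty^j)$.
\end{corollary}

\begin{proof}
By definition $H(P_\infty^j)=\rho(R_j\setminus\{0\})$, and these pole orders were
listed in the last proof.
\end{proof}

\subsection{Generators of $R_j$ over $R_{j-1}$}

It remains to prove the formula announced in the introduction. Let $U_j$ consist
of $y_j$ and the $\lfloor j/2\rfloor$ functions $u_{j,r}$ of (\ref{EqGen}). The
condition on $r$ says that $0\leq 2r+2-j\leq r$, so the exponent of $x_0^2-1$ in
$u_{j,r}$ is a nonnegative integer.

\begin{theorem}\label{ThGen}
For every $j\geq1$ we have
$$R_j=R_{j-1}+\sum_{u\in U_j}R_{j-1}\,u.$$
\end{theorem}

\begin{proof}
Put $M=\sum_{u\in U_j}R_{j-1}u$. By Lemma \ref{LemFinite}, the function $y_j$ has
no finite pole. So a finite pole of $u_{j,r}$ would have to be a zero of $1+x_r$.
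But at such a zero, item (b) of the lemma gives
\begin{equation}\label{EqUnit}
v(u_{j,r})=2^{2r+2-j}+(2^r-2^{2r+2-j})-2^r=0.
\end{equation}
Hence $R_{j-1}+M\subseteq R_j$.

For the other inclusion, let $\sigma$ be the automorphism $x_j\mapsto-x_j$ of
$T_j/T_{j-1}$. It preserves $R_j$. Any $f\in R_j$ is the sum of
$(f+\sigma f)/2\in R_{j-1}$ and $z=(f-\sigma f)/2\in R_j$, so we must show that
$z\in M$. Since $\sigma$ changes the sign of $z$ and of each $u\in U_j$, all the
quotients $z/u$ lie in $T_{j-1}$.

We claim that at each finite place $P$ of $T_j$ one of these quotients is
regular. Let $\mu=v(y_j)$.
\begin{itemize}
\item If $\mu=0$, then $z/y_j$ is regular at $P$.
\item If $0<\mu<1$, then $\mu$ is a power of $1/2$ by Lemma
\ref{LemFinite}(b),(c), so $v(T_{j-1}^*)\subseteq2\mu\Z$ by Lemma
\ref{LemFinite}(a). The inequality $v(z/y_j)\geq-\mu$ therefore forces
$v(z/y_j)\geq0$.
\item If $\mu\geq1$, then we are in case (b) of Lemma \ref{LemFinite}, with
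$2r+2\geq j$. So $u_{j,r}\in U_j$, and $z/u_{j,r}$ is regular at $P$ by
(\ref{EqUnit}).
\end{itemize}
Now let $\mathfrak m$ be a maximal ideal of $R_{j-1}$. By the claim and (F1), we
can write $z/u=b/a$ for some $u\in U_j$ and $a,b\in R_{j-1}$ with
$a\notin\mathfrak m$. Then $az=bu\in M$. Thus the ideal
$\{a\in R_{j-1}\mid az\in M\}$ is contained in no maximal ideal, and $z\in M$.
\end{proof}

This completes the proof of Theorem \ref{ThMain}.

\begin{remark}
The algorithm only ever uses coefficients in $\F_p$, and the number of
cancellations is bounded by a polynomial in $2^j$ that does not depend on $p$.
Indeed, $\rho(u)<4^j$ for $u\in U_j$. Pole orders double from one level to the
next and never grow under cancellation. By induction, all entries of $G$ at level
$j$ therefore have pole order less than $2\cdot4^j$. There are at most
$(\lfloor j/2\rfloor+2)2^{j-1}$ entries, so at most $(\lfloor j/2\rfloor+2)8^j$
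steps are made at level $j$.
\end{remark}

\subsection{The first levels}

At level $1$ the list $G$ is $1,\,x_0x_1$, with pole orders $0,3$, and there is
nothing to cancel. At level $2$ we have $y_2=(1+x_0)u_{2,0}$, so the two entries
coming from $y_2$ can be cancelled to zero. We are left with
$$w_0^{(2)}=1,\qquad w_1^{(2)}=\frac{x_0^2x_1^2x_2}{1+x_0},\qquad
w_2^{(2)}=x_0x_1,\qquad w_3^{(2)}=\frac{x_0x_1x_2}{1+x_0},$$
of pole orders $0,9,6,3$. Hence $H(P_\infty^2)=\{0,3,4,6,7,8,\dots\}$.

At level $3$ the functions $y_3$ and $u_{3,1}=y_3/(1+x_1)$ have pole orders $15$
and $11$. The least pole orders in the initial list, in the classes $0,\dots,7$
modulo $8$, are
$$0,\ 17,\ 18,\ 11,\ 12,\ 21,\ 6,\ 15.$$
Together with $8$, they already generate the semigroup
$\{0,6,8,11,12,14,15,16,\dots\}$ tabulated in \cite[Section 3.3]{NOQ}. At level
$4$ the cancellations produce new pole orders: the least odd one in the initial
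list is $\rho(u_{4,2})=27$, whereas the same table shows that
$15\in H(P_\infty^4)$.

\end{document}
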